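\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\sym}{\mathfrak S}
\newcommand{\hz}{\widehat\zeta}
\newcommand{\Wr}{W^{\mathrm{rat}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Fin}{\mathrm{Fin}}
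\newcommand{\gl}{\mathrm{gl}_1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\title[Zeta function and Euler products on $K(\Var)$]{The motivic zeta function and motivic Euler products on the $K$-theory spectrum of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G10, 19D23, 55P47}
\keywords{Motivic zeta function, motivic Euler product, power structure, $K$-theory of varieties, units of ring spectra}

\begin{document}

\begin{abstract}
We first lift Kapranov's motivic zeta function to a map of $K$-theory spectra, over any field. This answers a question of Campbell, Wolfson and Zakharevich. We also lift motivic Euler products and the power structure, and show that Euler factorization splits the multiplicative spectrum $1+tK(\Var_k)[[t]]$ into copies of $K(\Var_k)$. We then prove that the lifted zeta function is rational on the classes coming from a curve with a finite group of automorphisms. Over $\overline{\bF}_p$ this extends Kapranov's rationality theorem to all the higher $K$-groups of varieties of dimension at most one.
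\end{abstract}

\maketitle

\section{Introduction}

By work of Zakharevich \cite{Zak:ass} and Campbell \cite{Cam}, the Grothendieck ring of varieties over a field $k$ is the $\pi_0$ of a spectrum $K(\Var_k)$, whose higher homotopy groups record how varieties are cut and pasted. Several motivic measures are now known to come from maps of spectra: point counting, the $\ell$-adic zeta function \cite{CWZ}, the Hodge and Gillet--Soul\'e realizations \cite{BGN}. Kapranov's motivic zeta function \cite{Kap},
\[
Z(X,t)=\sum_{n\geq 0}[\Sym^nX]\,t^n,
\]
is of a different kind, since it takes its values in the multiplicative group $1+tK_0(\Var_k)[[t]]$. Campbell, Wolfson and Zakharevich ask whether it too lifts to a map of $K$-theory spectra, with a view to questions of rationality \cite[Question 6.6]{CWZ}. The closest work we know of is that of Lieber, Manin and Marcolli \cite{LMM}, on zeta functions of exponentiable measures satisfying a rationality and a factorization condition. By \cite{LL}, the universal measure is not of this type.

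We answer the question affirmatively for every field (Theorem \ref{thm:lift}). The target is the $K$-theory of the groupoid of power series with constant term $1$ whose coefficients are varieties, the monoidal structure being the product of series. Its $\pi_0$ is $1+tK_0(\Var_k)[[t]]$, and its $t$-adic completion is the spectrum of units with constant term $1$ of the ring spectrum $K(\Var_k)[[t]]$ (Proposition \ref{prop:pi0} and Theorem \ref{thm:series}). The lift is split injective. More precisely, the factorization of a series as a product $\prod_d Z(a_d,t^d)$ comes from an equivalence of spectra (Theorem \ref{thm:fact}). Over a finite field it specializes to the Euler product over closed points (Theorem \ref{thm:finite}).

Motivic Euler products were introduced in Grothendieck rings of motives by Bourqui \cite{Bou}, and in Grothendieck rings of varieties by Bilu \cite{Bil}, who extended the power structure of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}. We lift the last two constructions to spectra, with all their formal properties (Theorem \ref{thm:euler} and Corollary \ref{cor:power}).

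The last section concerns rationality. The lift is rational, in a sense that makes it so on every homotopy group, on the part of $K(\Var_k)$ coming from a curve with a finite group of automorphisms (Theorem \ref{thm:rat}). For $k=\overline{\bF}_p$ this accounts for all classes coming from dimension at most one (Corollary \ref{cor:rat}). The geometric input is an equivariant form of Kapranov's argument with the Abel--Jacobi map. It extends a result of J.~Mazur for abelian groups \cite{Maz} to all finite groups and all fields. For curves without rational points and without group action, see \cite{Lit}.

Infinite loop structures on multiplicative groups of series go back to Segal \cite{Seg}. For additive or stable categories, polynomial functors are known to act on $K$-theory spaces \cite{BGMN}, but that theory does not apply to varieties. We rely instead on the description of $K(\Var_k)$ as a group completion \cite{KLMMS}. The use of spans to encode multiplicative direct images is borrowed from \cite{Bar} and \cite{BH}.

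Two limitations should be noted. We compute the higher homotopy groups of the target only after completion. And we do not settle rationality for the automorphism groups of curves of genus $0$ and $1$ when these groups are not locally finite.

\tableofcontents

\section{Some background and notation}

\subsection{Group completion}
Groupoids are regarded as spaces, and symmetric monoidal groupoids as $E_\infty$-monoids. Limits and colimits of spaces and spectra are homotopical. We write $K$ for the left adjoint of the functor $\Omega^\infty$ from connective spectra to $E_\infty$-monoids, and $\iota\colon M\to\Omega^\infty K(M)$ for the unit of the adjunction. The functor $K$ preserves colimits and finite products.

\begin{thm}[McDuff--Segal \cite{MS}]\label{thm:ms}
The map $\iota$ identifies the Pontryagin ring $H_*(\Omega^\infty K(M),\bZ)$ with $H_*(M,\bZ)[\pi_0(M)^{-1}]$.
\end{thm}

If $\cA$ is a category with finite coproducts, $\cA^\simeq$ denotes its groupoid of isomorphisms, and $K(\cA)=K(\cA^\simeq,\sqcup)$.

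\begin{thm}[{Gepner--Groth--Nikolaus \cite[\S 8]{GGN}}]\label{thm:ggn}
Suppose that $\cA$ has a symmetric monoidal structure preserving finite coproducts in each variable. Then $K(\cA)$ is an $E_\infty$-ring, and $\iota\colon\cA^\simeq\to\Omega^\infty K(\cA)$ is a map of $E_\infty$-semirings. Both are natural for symmetric monoidal functors preserving finite coproducts.
\end{thm}

A category is \emph{distributive} if it has finite products and coproducts and this hypothesis holds for the cartesian product. For the category $\Fin$ of finite sets, $K(\Fin)$ is the sphere spectrum $\bS$.

\subsection{Power series over a ring spectrum}
Let $R$ be a connective $E_\infty$-ring and $\gl R$ its spectrum of units. Let $\Pi_N$ be the monoid $\{1,t,\dots,t^N,0\}$ with $t^{N+1}=0$, pointed by $0$. We have $E_\infty$-rings
\[
R[t]=R\otimes\Sigma^\infty_+\bN,\qquad R[t]/t^{N+1}=R\otimes\Sigma^\infty\Pi_N,\qquad R[[t]]=\lim_N R[t]/t^{N+1}.
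\]

\begin{nota}
We write $W_N(R)$ for the fibre of the split surjection $\gl(R[t]/t^{N+1})\to\gl R$, and $W(R)=\lim_NW_N(R)$, which is the fibre of $\gl R[[t]]\to\gl R$.
\end{nota}

For a space $T$, the group $[T,\Omega^\infty W(R)]$ is the multiplicative group $1+tR^0(T)[[t]]$. In particular
\[
\pi_0W(R)=1+t\,\pi_0(R)[[t]],\qquad \pi_iW(R)=t\,\pi_i(R)[[t]]\quad(i\geq1).
\]

\subsection{Piecewise maps and the spectrum of varieties}
Fix a field $k$. A \emph{variety} is a quasi-projective $k$-scheme, and a \emph{test field} is a separably closed extension of $k$. A \emph{stratification} of $X$ is a morphism $\bigsqcup_j(F_j\setminus F_{j+1})_{\mathrm{red}}\to X$, where $X=F_0\supset\dots\supset F_r=\varnothing$ are closed subsets.

\begin{defi}
A \emph{piecewise map} from $X$ to $Y$ is a constructible subset $\Gamma\subset X\times Y$ such that, for every test field $L$, the set $\Gamma(L)$ is the graph of a map $X(L)\to Y(L)$.
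\end{defi}

\begin{lemma}\label{lm:piece}
Every piecewise map is given by a morphism $X'\to Y$ for some stratification $X'\to X$.
\end{lemma}

\begin{proof}
Let $x$ be a generic point of $X$, and $L$ a separable closure of $\kappa(x)$. The image in $Y(L)$ of the resulting point of $X(L)$ is Galois invariant, so it lies in $Y(\kappa(x))$. It extends to a morphism on an open neighbourhood of $x$ in $X_{\mathrm{red}}$. As $\Gamma$ is constructible, it contains the graph of this morphism over a smaller neighbourhood. We conclude by noetherian induction.
\end{proof}

Conversely, morphisms given on the members of a finite partition into locally closed subschemes define a piecewise map. So varieties and piecewise maps form a category $\cV$. Every constructible subset of a variety defines an object of $\cV$. The category $\cV$ has finite limits and finite coproducts, which are computed on points, and it is extensive. Its slice categories $\cV_X$ are therefore distributive.

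\begin{rem}\label{rem:points}
The following facts are immediate from the definition.
\begin{enumerate}
\item A piecewise map is determined by its values on algebraically closed fields.
\item It is invertible if and only if it is bijective on all test fields.
\item Suppose given maps $X(L)\to Y(L)$ for all test fields, compatible with field extensions. If one constructible set gives their graphs for all algebraically closed $L$, then they form a piecewise map.
\end{enumerate}
\end{rem}

\begin{thm}[Kupers--Lemann--Malkiewich--Miller--Sroka]\label{thm:klmms}
The spectrum $K(\Var_k)$ of \cite{Zak:ass} is equivalent to $K(\cV)$.
\end{thm}

Indeed, the $K$-theory of an assembler is the group completion of its category of covers. That category has a calculus of fractions, so its nerve is equivalent to its localization, the groupoid of scissors congruences; see \cite{KLMMS}. For varieties this groupoid is $\cV^\simeq$, by Lemma \ref{lm:piece} and because every separated $k$-scheme of finite type can be cut into affine pieces. The comparison with Campbell's model, which is the one used in \cite{CWZ}, is made in \cite{CZ}.

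\begin{nota}
We set $\bK=K(\cV)$ and $\bK_X=K(\cV_X)$, with the ring structures of Theorem \ref{thm:ggn}. Thus $\pi_i\bK=K_i(\Var_k)$, and $\pi_0\bK_X$ is the Grothendieck ring of varieties over $X$. An action of a group $G$ on an object $Y$ of $\cV$ gives a map $BG\to\cV^\simeq$, hence a class $[Y]\in\bK^0(BG)$. This class is additive and multiplicative in $Y$.
\end{nota}

\section{The $K$-theory of power series}

\subsection{Definitions}
Let $\cC$ be a distributive category. For sequences $A=(A_n)_{n\geq0}$ and $B=(B_n)_{n\geq0}$ of objects of $\cC$, set
\[
(A\otimes B)_n=\bigsqcup_{i+j=n}A_i\times B_j.
\]
We also write $A=\sum A_nt^n$. Let $\cC_N$ be the category of truncated sequences $(A_0,\dots,A_N)$, with componentwise morphisms and the same product. It satisfies the hypothesis of Theorem \ref{thm:ggn}.

\begin{defi}
We denote by $\cS(\cC)$ the groupoid of sequences $A$ such that $A_0$ is a final object, with the symmetric monoidal structure $\otimes$. We define $\cS_N(\cC)\subset\cC_N^\simeq$ in the same way.
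\end{defi}

\begin{prop}\label{prop:pi0}
The map $A\mapsto\sum[A_n]t^n$ induces an isomorphism
\[
\pi_0K(\cS(\cC))\xrightarrow{\ \sim\ }1+tK_0(\cC)[[t]].
\]
\end{prop}

\begin{proof}
Let $F=1+\sum_{i\geq1} F_it^i$. Starting from a final object $C_0$, choose objects $C_n$ successively so that $[C_n]+\sum_{1\leq i\leq n}F_i[C_{n-i}]$ is the class of an object $A_n$. Then $F$ is the image of $[A]-[C]$.

Suppose now that $A$ and $B$ have the same image. If $C_0,\dots,C_{n-1}$ have been chosen, the objects $\bigsqcup_{i\geq1}A_i\times C_{n-i}$ and $\bigsqcup_{i\geq1}B_i\times C_{n-i}$ have the same class in $K_0(\cC)$. They become isomorphic after adding a suitable object, which we take as $C_n$. Then $A\otimes C\simeq B\otimes C$, whence $[A]=[B]$.
\end{proof}

\subsection{Comparison with the spectrum of units}

\begin{lemma}\label{lm:trunc}
There is an equivalence of $E_\infty$-rings $K(\cC)[t]/t^{N+1}\simeq K(\cC_N)$, natural in $\cC$ and compatible with truncation.
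\end{lemma}

\begin{proof}
Send $t^i$ to a final object placed in degree $i$, and $0$ to the initial object. These objects have no nontrivial automorphisms, so we obtain a unique symmetric monoidal functor $\Pi_N\to(\cC_N^\simeq,\otimes)$. It gives a ring map $\Sigma^\infty_+\Pi_N\to K(\cC_N)$. This map kills the idempotent $[0]$, so it factors uniquely through the localization at $1-[0]$, which is $\Sigma^\infty\Pi_N$. Together with the inclusion of $\cC$ in degree $0$, this yields a ring map $K(\cC)\otimes\Sigma^\infty\Pi_N\to K(\cC_N)$. On underlying spectra it is the equivalence $\bigoplus_{i=0}^NK(\cC)\simeq K(\cC^{N+1})$.
\end{proof}

Consider the commutative square of multiplicative $E_\infty$-monoids
\[
\begin{array}{ccc}
\cC_N^\simeq&\longrightarrow&\Omega^\infty K(\cC_N)\\
\downarrow&&\downarrow\\
\cC^\simeq&\longrightarrow&\Omega^\infty K(\cC),
\end{array}
\]
whose vertical maps take the constant term. Over the unit, the left fibre is $\cS_N(\cC)$. The right fibre is $\Omega^\infty W_N(K(\cC))$, since a truncated series with constant term $1$ is invertible. By adjunction we get maps of spectra
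\[
\theta_N\colon K(\cS_N(\cC))\longrightarrow W_N(K(\cC)),
\]
natural in $\cC$ and compatible with truncation. They induce $\theta\colon K(\cS(\cC))\to W(K(\cC))$.

The source of $\theta_N$ is obtained by inverting multiplication, and its target by inverting addition. The two procedures give the same result.

\begin{thm}\label{thm:series}
For every $N$ the map $\theta_N$ is an equivalence. Hence $\lim_NK(\cS_N(\cC))\simeq W(K(\cC))$.
\end{thm}

\begin{proof}
We drop $\cC$ from the notation $\cS_N(\cC)$, and write $W_N=W_N(K(\cC))$. Both sides vanish for $N=0$. Let $N\geq1$. The functor
\[
j\colon(\cC^\simeq,\sqcup)\longrightarrow\cS_N,\qquad B\longmapsto1+Bt^N,
\]
is symmetric monoidal, and its composite with the truncation to $\cS_{N-1}$ is constant. The cofibre of $j$ in $E_\infty$-monoids is the bar construction, that is, the homotopy quotient of $\cS_N$ by the action of $\cC^\simeq$.

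Multiplication by $1+Bt^N$ leaves $A_1,\dots,A_{N-1}$ unchanged and replaces $A_N$ by $A_N\sqcup B$. So, as a $\cC^\simeq$-module, $\cS_N$ is $\cS_{N-1}\times\cC^\simeq$, with the trivial action on the first factor and the regular action on the second. The homotopy quotient is therefore $\cS_{N-1}$. Since $K$ preserves colimits, we obtain a cofibre sequence of spectra
\begin{equation}\label{eq:cof}
K(\cC)\xrightarrow{\ K(j)\ }K(\cS_N)\longrightarrow K(\cS_{N-1}).
\end{equation}

Let $F$ be the fibre of $W_N\to W_{N-1}$; it is connective. By induction it suffices to prove that the induced map $u\colon K(\cC)\to F$ is an equivalence. The space $\Omega^\infty F$ is the fibre over $1$ of $\Omega^\infty K(\cC_N)\to\Omega^\infty K(\cC_{N-1})$. Thus the coefficient of $t^N$ is an equivalence of spaces $c\colon\Omega^\infty F\to\Omega^\infty K(\cC)$. For every space $T$ the identity
\[
(1+at^N)(1+bt^N)=1+(a+b)t^N
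\]
holds in $K(\cC)^0(T)[t]/t^{N+1}$. So $c$ is a map of $H$-spaces, the target being equipped with addition.

It follows that $v=c\circ\Omega^\infty u$ is an $H$-map from $\Omega^\infty K(\cC)$ to itself, and by construction $v\circ\iota\simeq\iota$. The ring endomorphism $H_*(v)$ thus fixes the image of $H_*(\cC^\simeq)$. By Theorem \ref{thm:ms} it is the identity. The components of $\Omega^\infty K(\cC)$ are simple spaces, so $v$ is an equivalence, and so is $u$.
\end{proof}

\section{The motivic zeta function as a map of spectra}

\subsection{Symmetric powers of piecewise maps}
In positive characteristic, a bijection on geometric points need not be invertible in $\cV$. The following lemma therefore requires an argument.

\begin{lemma}\label{lm:sym}
The rule $X\mapsto S_X(t)=\sum_n(\Sym^nX)\,t^n$ extends to a symmetric monoidal functor $(\cV^\simeq,\sqcup)\to\cS(\cV)$.
\end{lemma}

\begin{proof}
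Call a morphism of varieties $f$ \emph{good} if $\Sym^nf$ is invertible in $\cV$ for all $n$. Good morphisms are stable under composition. They are also stable under disjoint union, because of the isomorphisms
\begin{equation}\label{eq:symsum}
\bigsqcup_{a+b=n}\Sym^aX\times\Sym^bY\xrightarrow{\ \sim\ }\Sym^n(X\sqcup Y).
\end{equation}
Surjections of $k$-vector spaces split, so the functor $A\mapsto(A^{\otimes n})^{\sym_n}$ preserves surjections. Hence $\Sym^n$ preserves closed immersions. In particular $X_{\mathrm{red}}\to X$ is good.

Let $Y\subset X$ be a closed subscheme with complement $U$. The addition morphism $\Sym^aX\times\Sym^bX\to\Sym^{a+b}X$ is \'etale at every pair of cycles with disjoint supports. Indeed, the stabilizer in $\sym_{a+b}$ of a geometric point of $X^{a+b}$ above such a pair is contained in $\sym_a\times\sym_b$, and \cite[V, Proposition 2.2]{SGA1} applies. So $\Sym^n(Y\sqcup U)\to\Sym^nX$ is unramified. It is bijective on algebraically closed fields, hence also on separably closed ones. Thus $Y\sqcup U\to X$ is good. By induction, every stratification is good.

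By Lemma \ref{lm:piece}, a piecewise map $\varphi\colon X\to Y$ can be written $f\circ s^{-1}$, where $s$ is a stratification and $f$ a morphism. Set $\Sym^n\varphi=\Sym^nf\circ(\Sym^ns)^{-1}$. For $L$ algebraically closed, this is the map $X(L)^n/\sym_n\to Y(L)^n/\sym_n$ induced by $\varphi$. By Remark \ref{rem:points}(1), it is independent of the choices and functorial in $\varphi$. The same remark shows that the isomorphisms \eqref{eq:symsum} are natural for piecewise maps and satisfy the unit, associativity and symmetry axioms, since they do so for sets.
\end{proof}

\subsection{Definition and properties of the lift}

\begin{defi}
The \emph{derived motivic zeta function} is the map of $K$-theory spectra
\[
\zeta\colon K(\Var_k)\longrightarrow K(\cS(\cV))
\]
induced by the functor of Lemma \ref{lm:sym}. We set $\hz=\theta\circ\zeta\colon\bK\to W(\bK)$.
\end{defi}

\begin{thm}\label{thm:lift}
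Let $k$ be any field.
\begin{enumerate}
\item We have $\pi_0K(\cS(\cV))=1+tK_0(\Var_k)[[t]]$, and $\pi_0\zeta$ is Kapranov's zeta function.
\item If a group $G$ acts on $X$ in $\cV$, then $\hz([X])=\sum_n[\Sym^nX]\,t^n$ in $1+t\,\bK^0(BG)[[t]]$. In particular, if $g$ is a piecewise automorphism of $X$ with class $[g]\in K_1(\Var_k)$, then
\begin{equation}\label{eq:k1}
\hz([g])=Z(X,t)^{-1}\sum_{n\geq1}[\Sym^ng]\,t^n.
\end{equation}
\item The maps $\zeta$ and $\hz$ admit retractions. They are thus injective on all homotopy groups.
\end{enumerate}
\end{thm}

\begin{proof}
The first point follows from Proposition \ref{prop:pi0}. The first formula of the second point follows from the construction of $\theta$. For \eqref{eq:k1}, take $G=\bZ$. Then $\bK^0(BG)=\pi_0\bK\oplus\varepsilon\,\pi_1\bK$ with $\varepsilon^2=0$, and the class of the action is $[X]+\varepsilon[g]$. As $\hz$ is a homomorphism, its value on this class is $Z(X,t)\,(1+\varepsilon\,\hz([g]))$. It remains to compare the coefficients of $\varepsilon$.

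Finally, the truncation of $X\mapsto S_X(t)$ at order $1$ is the equivalence $\cV^\simeq\to\cS_1(\cV)$, $X\mapsto1+Xt$. Since $\theta_1$ is an equivalence, the third point follows.
\end{proof}

\subsection{Euler factorization}
Let $\cC$ be $\cV$ or $\Fin$; the functor $X\mapsto S_X(t)$ is defined in both cases. For $d\geq1$ let $\hz_d\colon K(\cC)\to W(K(\cC))$ be the map induced by $X\mapsto S_X(t^d)$. Its truncation at any order $N<d$ is canonically trivial.

\begin{thm}\label{thm:fact}
The maps $\hz_d$ induce an equivalence of spectra
\[
\prod_{d\geq1}K(\cC)\xrightarrow{\ \sim\ }W(K(\cC)).
\]
In particular $\gl(\bK[[t]])\simeq\gl\bK\times\prod_{d\geq1}\bK$.
\end{thm}

\begin{proof}
Consider the symmetric monoidal functors
\[
e_N\colon(\cC^\simeq)^N\longrightarrow\cS_N(\cC),\qquad(X_1,\dots,X_N)\longmapsto\bigotimes_{d\leq N}S_{X_d}(t^d).
\]
The truncation of $e_N$ is $e_{N-1}$ composed with the projection that forgets $X_N$. The restriction of $e_N$ to the last factor is $j$. So $K(e_N)$ is the middle term of a map from the split sequence $K(\cC)\to K(\cC)^N\to K(\cC)^{N-1}$ to the sequence \eqref{eq:cof}, which is the identity on the left and $K(e_{N-1})$ on the right. By induction $K(e_N)$ is an equivalence. Apply Theorem \ref{thm:series} and pass to the limit.
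\end{proof}

\begin{rem}
No such splitting exists for a general $E_\infty$-ring. For the discrete ring $\bF_p$, the group $1+t\bF_p[[t]]$ is torsion-free.
\end{rem}

\subsection{Specialization over a finite field}
Suppose $k$ finite. The functor $X\mapsto X(k)$ preserves finite products and coproducts, so it induces a ring map $\#\colon\bK\to\bS$. Let $X^{(d)}$ be the set of closed points of degree $d$ of $X$. The symmetric monoidal functor $X\mapsto X^{(d)}$ on $\cV^\simeq$ induces a map of spectra $c_d\colon\bK\to\bS$.

\begin{thm}\label{thm:finite}
The composite
\[
\bK\xrightarrow{\ \hz\ }W(\bK)\xrightarrow{\ W(\#)\ }W(\bS)\simeq\prod_{d\geq1}\bS
\]
has components $c_d$. If $g$ is a piecewise automorphism of $X$, the image of $[g]$ in $\pi_1W(\bS)=t\bF_2[[t]]$ is
\[
\sum_{d\geq1}s_d(g)\,\frac{t^d}{1+t^d},
\]
where $s_d(g)\in\bF_2$ is the parity of the permutation induced by $g$ on $X^{(d)}$.
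\end{thm}

\begin{proof}
The set $(\Sym^nX)(k)$ is the set of effective zero-cycles of degree $n$. Sorting the closed points in a cycle by degree gives an isomorphism $S_X(t)(k)\simeq\bigotimes_dS_{X^{(d)}}(t^d)$ in $\cS(\Fin)$. It is natural and monoidal in $X$, which proves the first assertion.

For the second, it remains to compute the image under $\hz_1$ of the generator $\eta$ of $\pi_1\bS$, which is the class of the transposition of $\{1,2\}$. This transposition acts on $\Sym^n\{1,2\}$ as a product of $\lfloor(n+1)/2\rfloor$ transpositions. Formula \eqref{eq:k1}, which holds for $\Fin$ with the same proof, gives
\[
\hz_1(\eta)=(1-t)^2\,\frac{t}{(1-t)(1-t^2)}=\frac t{1+t}.
\]
For $\hz_d$ one replaces $t$ by $t^d$.
\end{proof}

\begin{rem}
Euler products are often defined through logarithmic derivatives, as in \cite{Bou}. These do not pass to spectra. Let $\sigma_n\colon\Omega^\infty\bK\to\Omega^\infty\bK$ be the coefficients of $\Omega^\infty\hz$, and let $\Phi=2\sigma_2-\sigma_1^2$ be the coefficient of $t^2$ in $t\frac{d}{dt}\log\hz$. On $\pi_0$ we have $\Phi(1)=1$. On $\pi_1$ the square contributes nothing, so $\Phi(\eta)=2\sigma_2(\eta)=0$. A map of spectra fixing $1$ fixes $\eta$, which is nonzero in $\pi_1\bK$ because of $\#$. Thus $\Phi$ is not an infinite loop map.
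\end{rem}

\section{Derived motivic Euler products}

The field $k$ is again arbitrary.

\subsection{Effective series}
Let $A\in\cS(\cV_X)$ and let $L$ be a test field. For $x\in X(L)$, let $A_x$ be the fibre over $x$ of $\bigsqcup_{i\geq0}A_i(L)$. An element coming from $A_i$ has \emph{weight} $i$, and exactly one element of $A_x$ has weight $0$. The \emph{restricted product} $\prod'$ of a family of such sets consists of the families of elements almost all of weight $0$. It is weighted by the sum of the weights.

Let $f\colon X\to Y$ be a piecewise map. After stratifying $X$ and then each $A_i$, we may assume that $f$ and the maps $A_i\to X$ are morphisms. Let $m=(m_i)_{i\geq1}$ be a finitely supported sequence of nonnegative integers. Take the fibre product over $Y$ of $m_i$ copies of $A_i$ for each $i$, and let $P_m$ be the open subscheme where the images in $X$ of the coordinates are pairwise distinct. The group $\sym_m=\prod_i\sym_{m_i}$ acts freely on $P_m$. Following \cite{GLM} and \cite{Bil}, define $f_\otimes A\in\cS(\cV_Y)$ by
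\begin{equation}\label{eq:bilu}
(f_\otimes A)_n=\bigsqcup_{\sum im_i=n}P_m/\sym_m.
\end{equation}
The quotient maps are finite \'etale, so $(P_m/\sym_m)(L)=P_m(L)/\sym_m$ for every test field. Hence, for $y\in Y(L)$,
\begin{equation}\label{eq:fibre}
(f_\otimes A)_y=\sideset{}{'}\prod_{x\in X(L),\ f(x)=y}A_x.
\end{equation}

\subsection{Passage to spectra}
Let $\Span(\cV)$ be the $(2,1)$-category whose objects are varieties and whose morphisms from $X$ to $Y$ are the diagrams $X\leftarrow T\to Y$ in $\cV$, composed by fibre product. Since $\cV$ is extensive, $\Span(\cV)$ is semiadditive, with direct sum given by disjoint union \cite[\S 4]{Bar}.

\begin{thm}\label{thm:euler}
The rule $X\mapsto W(\bK_X)$ extends to a functor from $\Span(\cV)$ to spectra which preserves finite products. A piecewise map $f\colon X\to Y$ acts contravariantly by pulling back coefficients. It acts covariantly by a map of spectra
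\[
f_\otimes\colon W(\bK_X)\longrightarrow W(\bK_Y),
\]
given on the classes of objects of $\cS(\cV_X)$ by \eqref{eq:bilu}.
\end{thm}

For $Y=\Spec k$ this is a lift of the motivic Euler product $\prod_{x\in X}$. The statement includes, with all higher coherences, its multiplicativity, its compatibility with cutting $X$ into pieces and with base change, and the formula for iterated products.

\begin{proof}
To a span $X\xleftarrow{p}T\xrightarrow{f}Y$ and a series $A\in\cS(\cV_X)$ attach $f_\otimes p^*A$. By \eqref{eq:fibre}, its fibre at $y$ is the restricted product of the $A_{p(s)}$ over the points $s\in T(L)$ above $y$. An isomorphism of series or of spans induces a bijection between such products. So does a change in the chosen stratifications. For the identity span the product is $A_y$. For two composable spans with middle terms $T$ and $T'$, there is the bijection from an iterated restricted product to the restricted product indexed by $T\times_YT'$.

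All these bijections are piecewise maps. They commute with extensions of test fields, so by Remark \ref{rem:points}(3) we need only check that their graphs are constructible. In a given weight, a point of either side is represented by an ordered list, of bounded length, of points of the $A_i$ and of the varieties in the spans. Two lists represent corresponding points when they agree up to one of finitely many permutations, after applying the given piecewise maps. This is a constructible condition on pairs of lists. The graph is its image, which is constructible by Chevalley's theorem.

By Remark \ref{rem:points}(2), these maps are isomorphisms. They are natural and satisfy the unit and associativity axioms of a pseudofunctor, since this can be checked on points, where it is true of restricted products of sets. So $X\mapsto\cS(\cV_X)$ is a functor from $\Span(\cV)$ to groupoids. The terms of weight at most $N$ of $f_\otimes p^*A$ involve only $A_1,\dots,A_N$. Hence the $X\mapsto\cS_N(\cV_X)$ form a tower of such functors.

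These functors preserve finite products, because $\cV_{X\sqcup Y}\simeq\cV_X\times\cV_Y$ and $\cV_\varnothing$ is trivial. As $\Span(\cV)$ is semiadditive, they lift uniquely to $E_\infty$-monoids \cite[\S 2]{GGN}. The product of a family indexed by a finite set $I$ is given by $\nabla_\otimes$, where $\nabla\colon X\times I\to X$ is the projection. By \eqref{eq:fibre} this is the product $\otimes$ of series.

Now apply $K$ and take the limit over $N$. By Theorem \ref{thm:series}, the value at $X$ is $W(\bK_X)$. The description of the contravariant maps follows from the naturality of $\theta_N$.
\end{proof}

\begin{cor}\label{cor:power}
The spectrum $W(\bK)$ is a $\bK$-module. On $\pi_0$, the action $(a,F)\mapsto F^a$ is the power structure of \cite{GLM}. If $k$ has characteristic zero, there are homotopies of maps of spectra
\[
\hz\simeq\bigl(a\mapsto(1-t)^{-a}\bigr),\qquad\hz_1-\hz_2\simeq\bigl(a\mapsto(1+t)^a\bigr).
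\]
\end{cor}

\begin{proof}
The semiring of endomorphisms of $\Spec k$ in $\Span(\cV)$ is $(\cV^\simeq,\sqcup,\times)$. The functor of Theorem \ref{thm:euler} maps it to the ring of endomorphisms of $W(\bK)$, and this map factors through the group completion $\bK$. For a variety and an effective series, \eqref{eq:bilu} is the formula of \cite{GLM}. It determines the action on $\pi_0$ by bilinearity and Proposition \ref{prop:pi0}.

Take $A_i=X$ for all $i$, which corresponds to the series $(1-t)^{-1}$. Sending $(x_{i,j})\in P_m$ to the cycle $\sum i\,x_{i,j}$ defines a morphism $\bigsqcup_m P_m/\sym_m\to\Sym^nX$, natural and monoidal in $X$. It is bijective on algebraically closed fields, hence invertible in $\cV$ in characteristic zero. This gives the first homotopy, and likewise $\hz_2\simeq(a\mapsto(1-t^2)^{-a})$. The second homotopy then follows from $1+t=(1-t^2)/(1-t)$.
\end{proof}

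The coefficients of $(1+t)^{[X]}$ are the unordered configuration spaces of $X$. The last homotopy thus lifts the expression $Z(X,t)/Z(X,t^2)$ for their generating series \cite{VW}.

\section{Rationality in dimension one}

\subsection{Statement of the result}
Let $R$ be a connective $E_\infty$-ring, and let $R(t)$ be the localization of $R[t]$ at the multiplicative set $1+t\,\pi_0(R)[t]$. The elements of this set are invertible in $R[[t]]$, so there is a ring map $R(t)\to R[[t]]$.

\begin{defi}
We write $\Wr(R)$ for the fibre of the split surjection $\gl R(t)\to\gl R$. A map of spectra to $W(R)$ is \emph{rational} if it factors through $\Wr(R)$.
\end{defi}

Homotopy groups commute with localization. So the image of $\pi_i\Wr(R)$ in $\pi_iW(R)$ is the group of \emph{rational series}: those that become polynomials after multiplication by some element of $1+t\,\pi_0(R)[t]$.

\begin{thm}\label{thm:rat}
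Let $k$ be a field, $C$ a smooth, projective, geometrically connected curve over $k$, and $G$ a finite subgroup of $\Aut_k(C)$. Then the composite
\[
\Sigma^\infty_+BG\xrightarrow{\ [C]\ }\bK\xrightarrow{\ \hz\ }W(\bK)
\]
is rational.
\end{thm}

The proof occupies subsection \ref{subsec:proof:rat}. Let $K(\Var_k^{\leq n})$ be the $K$-theory of varieties of dimension at most $n$.

\begin{cor}\label{cor:rat}
Let $k=\overline{\bF}_p$ and $i\geq0$. For every $\alpha$ in the image of $K_i(\Var_k^{\leq1})\to K_i(\Var_k)$, the series $\hz(\alpha)$ is rational.
\end{cor}

It is deduced in subsection \ref{subsec:proof:cor}.

\subsection{Two lemmas}

\begin{lemma}\label{lm:crit}
Let $T$ be a connected space and $F\in1+tR^0(T)[[t]]$. Suppose that $QF=P$ with $P,Q\in1+tR^0(T)[t]$. Then the map $\Sigma^\infty_+T\to W(R)$ corresponding to $F$ is rational.
\end{lemma}

\begin{proof}
The polynomials $P$ and $Q$ define maps $T\to\Omega^\infty R[t]$ landing in components that belong to $1+t\,\pi_0(R)[t]$. They therefore define elements of the group $[T,\Omega^\infty\gl R(t)]$. Their quotient has constant term $1$, so it lies in the direct factor $[T,\Omega^\infty\Wr(R)]$. Its image in $[T,\Omega^\infty W(R)]$ is $F$.
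\end{proof}

\begin{lemma}\label{lm:split}
Let a finite group $G$ act on a variety $B$, and freely on a finite \'etale $k$-scheme $D$. Let $\cM$ be an equivariant line bundle on $B\times D$, and $Q$ its direct image on $B$. Then $B$ has a stratification by $G$-stable affine strata $T$ such that:
\begin{enumerate}
\item $\cM$ is equivariantly trivial on $T\times D$;
\item every equivariant surjection from a vector bundle on $T$ to $Q|_T$ has an equivariant section.
\end{enumerate}
\end{lemma}

\begin{proof}
By noetherian induction it suffices to find one nonempty open $T$ in $B_{\mathrm{red}}$ with these properties. Start from any nonempty $G$-stable affine open $T$. The action on $T\times D$ is free, so $\cM$ descends to $(T\times D)/G$, which is finite over $T/G$. The descended bundle is trivial on the fibre over a generic point of $T/G$, hence over a nonempty affine open of $T/G$. Shrinking $T$ gives the first point.

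Since $D\to D/G$ is a $G$-torsor, there is $e\in H^0(D,\cO_D)$ with $\sum_{g}g(e)=1$. This function acts on $Q$ by multiplication. As $T$ is affine, the surjection has a linear section $\sigma$. Then $\sum_gg\circ\sigma\circ e\circ g^{-1}$ is an equivariant section.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rat}}\label{subsec:proof:rat}
Let $\gamma$ be the genus of $C$. The group $G$ acts freely on a dense open subset of $C$. This subset is smooth, so it contains a closed point with separable residue field. Let $D$ be the orbit of that point, a reduced divisor of degree $d\geq1$. Let $A$ be the affine space attached to $H^0(D,\cO_D)$, with its linear action of $G$. By Theorem \ref{thm:lift}(2) and Lemma \ref{lm:crit}, it suffices to prove the following.

\begin{prop}\label{prop:equiv}
In the Grothendieck ring of $G$-varieties, and hence in $\bK^0(BG)$, the series
\[
(1-t^d)\,(1-[A]\,t^d)\sum_{n\geq0}[\Sym^nC]\,t^n
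\]
is a polynomial of degree at most $2\gamma-2+2d$.
\end{prop}

\begin{proof}
The variety $\Sym^nC$ represents effective divisors of degree $n$. Adding $D$ is an equivariant closed immersion $\Sym^{n-d}C\to\Sym^nC$, the source being empty for $n<d$. Let $U_n$ be its complement, so that
\[
(1-t^d)\sum_n[\Sym^nC]\,t^n=\sum_n[U_n]\,t^n.
\]
We must show that $[U_{n+d}]=[A]\,[U_n]$ for $n>2\gamma-2+d$.

For a $k$-scheme $T$, write $\pi\colon C\times T\to T$ for the projection. Consider the pairs $(\cL,s)$, where $\cL$ is a line bundle of relative degree $n$ on $C\times T$ and $s$ is a nowhere vanishing section of the vector bundle $\pi_*(\cL|_{D\times T})$. Such pairs have no nontrivial automorphisms, so their isomorphism classes form an \'etale sheaf $B_n$. Over a finite Galois extension of $k$ there is a Poincar\'e bundle $\mathcal P$ on $C\times\Pic^n(C)$, and $B_n$ becomes the bundle of lines in $\pi_*(\mathcal P|_{D\times\Pic^n(C)})$. By Galois descent, $B_n$ is a projective $k$-scheme carrying a universal pair $(\cL,s)$.

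The group $G$ acts on $B_n$ by transport of structure. As the pairs are rigid, $\cL$ has a unique $G$-linearization for which $s$ is invariant. Set
\[
V_n=\pi_*(\cL(-D)),\qquad E_n=\pi_*\cL,\qquad Q_n=\pi_*(\cL|_{D\times B_n}).
\]
Since $n-d>2\gamma-2$, these are equivariant vector bundles on $B_n$ whose formation commutes with base change, and the sequence $0\to V_n\to E_n\to Q_n\to0$ is exact. We use the same letters for their total spaces.

A point of $U_n$ is a line bundle together with a section whose restriction to $D$ is nonzero. So $U_n$ is equivariantly isomorphic to the inverse image of the section $s$ under $E_n\to Q_n$. Apply Lemma \ref{lm:split} to $\cL|_{D\times B_n}$. Over each stratum $T$, the sequence splits equivariantly and $Q_n\simeq T\times A$. Hence
\begin{equation}\label{eq:uv}
[U_n]=[V_n],\qquad[E_n]=[A]\,[V_n].
\end{equation}

By the same lemma with $B=\Spec k$, the line bundle $\cO_C(D)|_D$ has an invariant trivialization $\tau$. The rule $(\cL,s)\mapsto(\cL(D),s\otimes\tau)$ is then an equivariant isomorphism $B_n\to B_{n+d}$. Under it $V_{n+d}$ pulls back to $E_n$, equivariantly, by the uniqueness of the linearization. Using \eqref{eq:uv} for $n+d$ and for $n$, we obtain
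\[
[U_{n+d}]=[V_{n+d}]=[E_n]=[A]\,[V_n]=[A]\,[U_n].\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:rat}}\label{subsec:proof:cor}
We use Zakharevich's description of the filtration by dimension \cite[Theorem A]{Zak:ann}. As $k$ is algebraically closed, it says that $K(\Var_k^{\leq0})\simeq\bS$, and that passing to function fields identifies the cofibre of $K(\Var_k^{\leq0})\to K(\Var_k^{\leq1})$ with
\[
\bigoplus_C\Sigma^\infty_+B\Aut(C).
\]
Here $C$ runs over the isomorphism classes of smooth projective connected curves. The action of $\Aut(C)$ on $C$ lifts the corresponding summand to $K(\Var_k^{\leq1})$. So $K_i(\Var_k^{\leq1})$ is generated by the images of $\pi_i\bS$ and of the groups $\pi_i\Sigma^\infty_+B\Aut(C)$. Rational series form a subgroup of $\pi_iW(\bK)$, so it suffices to treat these classes.

For $\bS$, apply Lemma \ref{lm:crit} with $T$ a point and $F=(1-t)^{-1}$. Now let $C$ be a curve. Finitely many automorphisms of $C$ are defined, together with $C$, over a finite field. They generate a finite group, because the automorphism scheme of a smooth projective curve is of finite type. Thus $\Aut(C)$ is the filtered union of its finite subgroups. Every element of $\pi_i\Sigma^\infty_+B\Aut(C)$ therefore comes from $\pi_i\Sigma^\infty_+BG$ for some finite subgroup $G$, and Theorem \ref{thm:rat} applies. \qed

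\end{document}
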